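# Higher-Order Recursion Schemes and the Unbounding Quantifier: Reflection, Selection and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trees generated by higher-order recursion schemes have the reflection and effective selection properties for monadic second-order logic. We extend both properties, without raising the order of the scheme, to formulas in which the unbounding quantifier speaks about existentially quantified infinite sets, provided that it does so positively. Earlier extensions allowed only finite sets in this role. We then show that positivity cannot be dropped: model-checking order-2 schemes against a fixed one-counter B-automaton is undecidable. This answers a question of Barozzini, Clemente, Colcombet and Parys in the negative.

## 1. Introduction

We ask how far beyond monadic second-order logic (MSO) one can take model-checking, reflection and selection for trees generated by higher-order recursion schemes. The properties that we add to MSO say that some quantity is, or is not, bounded.

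### Boundedness on Higher-Order Trees

Ong [12] proved that these trees have decidable MSO theories. Broadbent, Carayol, Ong and Serre [7] strengthened this in two ways. A scheme of the same order can mark the nodes that satisfy a formula (*reflection*), and it can mark a witness for a true formula $\exists X\,\varphi(X)$ (*selection*).

Bojańczyk's quantifier $\mathsf U Y.\chi$ states that $\chi$ holds for arbitrarily large finite sets $Y$ [3]. Its unrestricted use is undecidable already on $(\mathbb N,<)$ [5]. Parys [14] obtained model-checking, reflection and selection on schemes when no formula under $\mathsf U$ has a free variable ranging over infinite sets. Badyl and Parys [1] decided weak MSO with a version of $\mathsf U$ for tuples. The syntax of both logics excludes the following two questions.

- **(U)** Is there an infinite branch on which the blocks of $a$'s have unbounded length?
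- **(B)** Is there an infinite branch on which they have bounded length?

The two-player version of (B) is acceptance by an alternating B-automaton. Barozzini, Clemente, Colcombet and Parys [2] decided it for *safe* schemes and left the general case open.

### Main Results

Our first result (Theorem 6.3) gives model-checking, reflection and selection, on all schemes and at the same order, for the *polarised* formulas. In these, $\mathsf U$ may bind tuples and may mention existentially quantified infinite sets, as long as it then occurs positively. They include MSO, the logics of [1] and [14], and question (U).

One would like the same theorem with no sign condition, which would in particular cover B-automata. Our second result (Theorem 7.1) is that this is false. Acceptance by a fixed B-automaton with one counter and no parity condition is undecidable at order 2. This order is optimal, since schemes of order at most 1 are safe.

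We derive three further limits (Corollary 7.2):

- At order 3, undecidability persists without resets, and the diagonal problem for trees of [2] is undecidable.
- At order 4, question (B) is undecidable.
- Reflection for B-automata fails even if one allows any order and does not ask for an algorithm.

### Related Work

Our automata are a restricted variant of the countdown automata of Kołodziejski and Klin [10], adapted to trees with binders. We lower the order by letting one player declare how an argument will be reached and the other challenge the declaration. This method comes from Walukiewicz [20] and is used for parity games in [6, 15]. Running automata on λ-terms follows [17]. The idea of counting the places where two parts of a term both contribute comes from work on the diagonal problem [8, 13]. What is new is that one infinite object must meet infinitely many unboundedness requirements together with a parity condition.

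The annotation of a scheme by a finite algebra in Section 5.3 is due to Haddad [9] and to Salvati and Walukiewicz [18]. The use of MSO types in Section 6 follows [1, 14].

Satisfiability is decidable for weak MSO with $\mathsf U$ and path quantifiers [4], a logic that expresses (B). Xiao and Sun [21] recently proved that equivalence of schemes is undecidable. Their reduction uses safe schemes and an unrelated mechanism.

### Structure of This Paper

Sections 2 and 3 give definitions and known results. Section 4 introduces linear countdown automata, and Section 5 proves reflection for them. Section 6 treats polarised formulas. Section 7, which does not depend on Sections 4–6, contains the undecidability results.

## 2. Preliminaries

### 2.1 Schemes

We use the definitions of [7]. A *scheme* has a ranked alphabet $\Sigma$ of terminals and finitely many simply typed non-terminals, including an initial one $I:o$. Each non-terminal has one rule $F\,x_1\cdots x_r\to e$, where $e$ is an applicative term of ground type $o$. The *order* of the scheme is the largest order of a non-terminal. Rewriting from $I$ generates its *value tree*. We do not assume safety.

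We write $t[v]$ for the subtree of $t$ at $v$, and $[k]$ for $\{1,\dots,k\}$. An *annotation* of $t$ adds to each label a letter from a finite set.

### 2.2 Logic

Formulas use $\neg,\wedge,\vee$ and three kinds of variables: first-order variables, *finite* variables ranging over finite sets, and *infinite* variables ranging over arbitrary sets. The formula $\mathsf U(Y_1,\dots,Y_k).\chi$ binds the finite variables $Y_i$. It holds if, for every $N$, some sets $Y_i$, all of size at least $N$, satisfy $\chi$. An occurrence of a subformula is *positive* if it lies under an even number of negations.

**Definition 2.1.** A *block* is a formula $\exists X_1\cdots\exists X_m\,\psi$, where $m\ge0$ and the $X_i$ are infinite variables, such that:

1. it has no free infinite variable;
2. each occurrence of a $\mathsf U$-formula in $\psi$ either lies inside a smaller block, or is positive in $\psi$ and has its free infinite variables among the $X_i$.

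A formula is *polarised* if each occurrence of $\mathsf U$ in it lies inside a block.

**Example 2.2.** Taking $m=0$ shows that the formulas of [1] and [14] are polarised. Question (U) is the block
$$\exists X\,\big(X\text{ is an infinite branch}\ \wedge\ \mathsf UY.\ Y\text{ is a segment of }a\text{'s in }X\big).$$
Another block says that a player has a winning strategy $X$ in a parity game such that, below every node of $X$, there are arbitrarily long segments of $a$'s in $X$. Blocks can be negated, quantified over their free variables, and nested.

## 3. Known Results

**Theorem 3.1** ([12]; [7, Sections 7–9]). *Let an order-$n$ scheme generating $t$ be given.*

1. *The MSO theory of $t$ is decidable.*
2. *For an MSO formula $\varphi(x)$, one can construct an order-$n$ scheme generating $t$ with the nodes that satisfy $\varphi$ marked.*
3. *For an MSO formula $\varphi(X_1,\dots,X_m)$ satisfiable in $t$, one can construct an order-$n$ scheme generating $t$ annotated with sets that satisfy $\varphi$.*
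4. *One can construct an order-$n$ scheme for $t$ that has no divergent computation. The leaves due to divergence are then produced by an ordinary terminal.*

We also use the effective translation of MSO into nondeterministic parity tree automata [16], and the following standard facts about composition [19].

The *$r$-type* of a tree with distinguished sets is its MSO theory up to quantifier rank $r$. There are finitely many $r$-types, and each is definable. The type of a tree is computable from the label of the root, the membership bits of the root, and the types of the children's subtrees. Hence replacing a subtree by one of the same type preserves the type. We take $r\ge1$, so that a type determines which sets are empty.

## 4. Linear Countdown Automata

The inputs are ranked trees in which some leaves point to an ancestor, called their *binder*.

**Definition 4.1.** A *countdown automaton* with counters $1,\dots,k$ has finitely many states, including an initial state and a state $\mathsf{test}$, and finitely many moves. Each pair of a state and a label belongs to Éloïse or to Abelard.

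A *move* has a source pair, a target state, a direction (a child, or "stay"), a priority and an *effect*. The effect is either *set*, or a choice of *keep*, *decrement* or *clear* for each counter. Only "stay" moves lead to $\mathsf{test}$.

A move at a leaf with a pointer may have a *guard*, which is a regular language of sequences of moves. The move is then available only if the sequence played since entering the binder belongs to the guard.

A move *carries* a counter if it keeps or decrements it. The automaton is *linear* if, at each pair of Abelard, each counter is carried by at most one move.

In the acceptance game, the owner of the current pair chooses an available move and loses if there is none. Counters range over $\mathbb N$. Decrementing maps $N$ to $N\dot-1=\max(N-1,0)$, and clearing maps it to $0$. On a set move, Abelard chooses a number and all counters take this value.

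In state $\mathsf{test}$ the play ends, and Éloïse wins iff all counters are $0$. She wins an infinite play iff the least priority seen infinitely often is even. The tree is *accepted* if she wins from the root, in the initial state, with zero counters. Smaller counter values never harm her.

We may also use the effect "assign 1", which does not count as carrying. To simulate it, clear the counter and record a debt in the state. The next decrement, clear or set cancels the debt, and reaching $\mathsf{test}$ with a debt loses.

All automata below are linear. Let $\pi$ be a finite play consistent with a strategy of Éloïse. The *$i$-trail from $\pi$* is the maximal consistent continuation all of whose moves carry counter $i$. It is unique by linearity.

Call $J\subseteq[k]$ *unbounded in* $Z\subseteq\mathbb N^k$ if, for every $N$, some $z\in Z$ has $z_i\ge N$ for all $i\in J$.

**Lemma 4.2.** *For each $Z$ there is a threshold $V$ such that, for every $z\in Z$, the set $\{i: z_i>V\}$ is unbounded in $Z$. Any larger number is also a threshold.*

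*Proof.* For each nonempty $J$ that is not unbounded in $Z$, the quantity $\min_{i\in J}z_i$ is bounded on $Z$. Take $V$ above these finitely many bounds. ∎

The *profile* of a tree is the set of pairs $(q,J)$ such that Éloïse wins from the root, in state $q$, with every counter vector that is zero outside $J$. The profile determines acceptance.

**Lemma 4.3.** *Let $T$ and $T'$ have the same profile, with no pointer leaving them. Replacing a subtree $T$ by $T'$ does not change the profile of the surrounding tree.*

*Proof.* Let $Z_q$ be the set of vectors with which Éloïse wins in $T$ from state $q$. It is downward closed, so $J$ is unbounded in $Z_q$ iff $(q,J)$ is in the profile of $T$. Let $V$ be a common threshold for the sets $Z_q$.

In the tree containing $T'$, Éloïse follows a winning strategy for the tree containing $T$. She pretends that the nonzero initial values, and all numbers chosen by Abelard, are larger by $V$. Whenever a pretended counter has value $z_i$, the real one is at most $\max(z_i-V,0)$. So she passes all tests.

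If the play enters the subtree in state $q$, then $z\in Z_q$, and the real vector is zero outside $\{i:z_i>V\}$. She therefore wins in $T'$. The converse is symmetric. ∎

**Lemma 4.4.** *The profile of a regular tree whose pointers have bounded length is computable.*

*Proof.* The guards can be evaluated with finite memory. So, apart from the counters, the game has finitely many positions. Let $M$ exceed the number of pairs consisting of a position and a priority.

Given $(q,J)$, consider the finite parity game in which the counters in $J$ start at $M$, the others start at $0$, and Abelard always chooses $M$. We claim that $(q,J)$ is in the profile iff Éloïse wins this game. One direction is clear. For the other, let $\sigma$ be a winning strategy.

A *round* runs from the start, or from just after a set move, up to and including the next set move. Consider the tree of $\sigma$-consistent plays of one round, and fix $N$. Suppose that counter $i$ starts at $M$ and that its trail ends in $\mathsf{test}$. The trail then decrements $i$ at least $M$ times. So it has two points $u,u'$, separated by a decrement of $i$, with the same position and the same least priority since the start of the round.

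Replace the subtree at $u'$ by the subtree at $u$, and do this $N$ times. Every new play arises from an old one by inserting copies of the loop from $u$ to $u'$. This preserves the way the play ends, its least priority, and its outcome if it is infinite. It increases no final counter value, and the $i$-trail gains at least $N$ decrements.

After treating each such counter in turn, we have a way of playing the round that passes all tests from initial values up to $N$. Éloïse plays every round in this way, for the actual value $N$, and then resumes $\sigma$ from the corresponding old play. A play with infinitely many rounds has, round by round, the same least priorities as a play of $\sigma$. Hence she wins. ∎

## 5. Reflection for Countdown Automata

**Theorem 5.1.** *Given an order-$n$ scheme generating $t$ and a linear countdown automaton $\mathcal A$, one can construct an order-$n$ scheme generating $t$ with the nodes $v$ such that $\mathcal A$ accepts $t[v]$ marked.*

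By Theorem 3.1(4), we assume that the scheme has no divergent computation.

### 5.1 From λ-Trees to Value Trees

Associate with each applicative term $s$ a possibly infinite tree $\Lambda(s)$:
$$\begin{aligned}
\Lambda(x)&=\lambda\bar y.\,@(x;\Lambda(\bar y)), &
\Lambda(s\,s')&=\lambda\bar y.\,@(\Lambda(s);\Lambda(s'),\Lambda(\bar y)),\\
\Lambda(a)&=\lambda\bar x.\,a(@(x_1),\dots,@(x_r)), &
\Lambda(F)&=\lambda\bar x.\,@(\Lambda(e))\quad\text{for the rule }F\,\bar x\to e.
\end{aligned}$$
Here $\bar y$ is a full list of fresh parameters for the type of the term. The first child of an $@$-node is its *head*, and the others are its *arguments*. A variable leaf points to its λ-node and is labelled by its index in the list. Labels also record types.

For closed terms over the symbols of the scheme, these trees use a fixed finite alphabet, are regular, and have pointers of bounded length. Their variables and arguments have order less than $n'=\max(n,1)$.

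For a closed ground term $s$, put $T_{n'}=\Lambda(s)$. We define $T_h$ from $T_{h+1}$, maintaining that the variables and arguments of $T_h$ have order less than $h$.

A *cut* of $T_{h+1}$ is an $@$-node with an argument of order $h$. Its head has order greater than $h$, so it is a λ-node. Conversely, a λ-node that binds a variable of order $h$ cannot be an argument, so it is the head of a cut. Thus each variable leaf of order $h$ has a *target*, namely the matching argument of that cut.

We obtain $T_h$ by substituting targets for these leaves and dropping the arguments of order $h$. Formally, its nodes are the walks from the root of $T_{h+1}$ that take no edge to an argument of order $h$, where each edge to a leaf of order $h$ is redirected to its target. Such a walk moves forward in the left-to-right preorder and visits each ancestor of its endpoint exactly once. This defines the pointers of $T_h$.

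The tree $T_0$ consists of terminals and of unary $@$- and λ-nodes. Erasing the latter gives the value tree of $s$. Indeed, if recursion is truncated at a finite depth, each step above is a sequence of β-reductions and the result is normal. Both constructions commute with the limit of these truncations.

Let $\mathcal A_0$ act as $\mathcal A$ on terminals and walk through the other nodes, keeping its state and counters and using the largest priority. If $s$ has no divergent computation, then $\mathcal A_0$ accepts $T_0$ iff $\mathcal A$ accepts the value tree of $s$.

### 5.2 Eliminating One Order

**Lemma 5.2.** *From a linear countdown automaton $\mathcal A$ and $h$, one can construct a linear countdown automaton $\mathcal B$, independent of $s$, that accepts $T_{h+1}$ iff $\mathcal A$ accepts $T_h$.*

*Proof.* View a play of $\mathcal A$ as a walk in $T_{h+1}$. An *excursion* of a cut starts just after the move to its head. It ends with a move that reaches a leaf of order $h$ bound by this head, and hence passes to the target. Until then the play stays in the head's subtree, and afterwards it never returns there. So excursions are nested or disjoint.

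Take a morphism from sequences of moves to a finite monoid that recognises all guards. We also require the image $c$ of a sequence to determine its least priority and the set $\mathrm{car}(c)$ of counters carried by all its moves.

The *exit* of an excursion is the triple $(j,q,c)$ consisting of the index of the argument reached, the state reached, and the image of the excursion. An exit is *inherited* if $\mathrm{car}(c)\ne\emptyset$, and *fresh* otherwise.

**The automaton.** A *declaration* consists of:

- a set of inherited exits whose sets $\mathrm{car}(c)$ are pairwise disjoint;
- for each counter in one of these sets, a *splitting* of its value $N$ into a *head share* and an *argument share*, chosen among $(N,0)$, $(0,N)$, $(N\dot-1,1)$ and $(1,N\dot-1)$;
- a set of pairs $(e,J)$, with $e$ a fresh exit and $J\subseteq[k]$.

The automaton $\mathcal B$ copies the moves of $\mathcal A$, with the following changes. When $\mathcal A$ moves from a cut to its head in state $q$, the automaton $\mathcal B$ applies the priority and the effect but stays at the cut. Éloïse then makes a declaration, and Abelard has three kinds of options.

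- *Enter.* Go to the head in state $q$. Split counters take their head shares, and the others are kept. This opens a *promise* for each split counter.
- *Skip along a declared inherited exit $(j,q',c)$.* Go to argument $j$ in state $q'$. Counters in $\mathrm{car}(c)$ take their argument shares, and the others are cleared.
- *Skip along a declared pair $((j,q',c),J)$.* Go to argument $j$ in state $q'$. Set the counters, then clear those outside $J$.

A skip has the least priority recorded by $c$. The other new moves have the largest priority.

Each move of $\mathcal B$ has a *meaning* in the monoid: its image for a copied move, $c$ for a skip, and the unit otherwise. A promise for counter $i$ stays *open* as long as all later meanings carry $i$. The guards of $\mathcal A$ are evaluated on the product of the meanings since the binder.

If a copied move reaches $\mathsf{test}$ while a promise is open, Éloïse loses. At a leaf of order $h$, the index, the state and the product of the meanings since the binder form an exit $e$. She must justify it from the declaration made at the corresponding cut, or else lose.

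- If $e$ is inherited, it must be declared, and no promise of a later cut may be open. The play then goes to $\mathsf{test}$.
- If $e$ is fresh, she chooses a declared pair $(e,J)$, and no promise at all may be open. The counters in $J$ are cleared and the play goes to $\mathsf{test}$.

The state records which counters have an open promise. On entering a head it also records the declaration, which is thereby visible to guards. All conditions above are then regular. The automaton is linear because the declared sets $\mathrm{car}(c)$ are disjoint and each splitting passes the old value to one side only.

The *contraction* of a play of $\mathcal A$ replaces each maximal excursion by a skip and enters all other cuts. Up to the declarations and counter values, it is a play of $\mathcal B$. Copied moves are available in it exactly when they are available in the original play. An infinite play and its contraction have the same least recurring priority.

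Below, $a_i$ and $b_i$ denote the values of counter $i$ in $\mathcal A$ and in $\mathcal B$.

**From $\mathcal B$ to $\mathcal A$.** Éloïse maintains a play of $\mathcal B$, consistent with a winning strategy, that contracts the current play of $\mathcal A$. At a cut she lets Abelard enter.

When an excursion ends, her strategy justifies its exit at the leaf and passes the test. She then rewinds the play of $\mathcal B$ to the declaration and lets Abelard take the corresponding skip. For a fresh exit she lets him choose the number $\max_i a_i$.

She maintains the invariant
$$a_i\le b_i+\text{the sum of the argument shares of the open promises for }i.\tag{1}$$
Copied moves preserve (1). So does entering, since the two shares sum to at least the old value.

Consider an inherited exit $(j,q,c)$. If $i\in\mathrm{car}(c)$, then at the leaf $b_i=0$, and the last open promise for $i$ is that of this cut. The skip turns its argument share into the new $b_i$ and leaves the earlier promises open. If $i\notin\mathrm{car}(c)$, the excursion cleared $i$ and contains no set move, so $a_i=0$.

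At a fresh exit justified by $J$, (1) gives $a_i=0$ for $i\notin J$, and Abelard's number covers $i\in J$. So (1) always holds.

At $\mathsf{test}$, (1) gives $a_i=0$ for all $i$. An infinite play contracts to a play consistent with the winning strategy. Hence Éloïse wins.

**From $\mathcal A$ to $\mathcal B$.** Let $\sigma$ be winning for $\mathcal A$. Éloïse maintains a $\sigma$-consistent play $\pi$ that contracts to the current play of $\mathcal B$. Call a cut *active* if it has been entered in the play of $\mathcal B$.

At a cut, she considers all its $\sigma$-consistent excursions that extend $\pi$. An excursion that carries $i$ is a prefix of the $i$-trail, so there is at most one for each $i$. She declares the exits of these excursions.

For a fresh exit $e$, let $Z_e$ be the set of counter vectors at the ends of the excursions with exit $e$. She declares $(e,J)$ for every $J$ unbounded in $Z_e$. Lemma 4.2 gives the cut a threshold common to all $e$. Let $V$ be the largest threshold of an active cut, or $0$ if there is none. The splittings are chosen below.

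Follow the $i$-trail from $\pi$ to the first point, possibly $\pi$ itself, where it reaches $\mathsf{test}$ or completes an excursion of an active cut. The *credit* of $i$ is the number of decrements of $i$ up to that point. There are two exceptions, in which the credit is $\infty$:

- there is no such point;
- the excursion is fresh and ends with counter $i$ above the threshold of its cut.

She maintains
$$\text{credit of }i\ \ge\ 2^{b_i}-1.\tag{2}$$
Keeping, decrementing and clearing preserve (2). The other steps are as follows.

*Set moves.* If Abelard chooses $N$, she records the choice $2^N+V$ in $\pi$. Any excursion of a currently active cut completed from now on is fresh. Since $\sigma$ passes tests, a finite credit requires the counter to fall to at most $V$. So every credit is at least $2^N$.

*Fresh skips.* If Abelard skips along $(e,J)$ and chooses $N$, she extends $\pi$ by an excursion with exit $e$ that ends with all counters in $J$ at least $2^N+V$. The preceding argument applies to these counters, and the others are cleared.

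*Entering and inherited skips.* Entering does not change the credit of an unsplit counter. For a split counter, the credit is $d+d'$, where $d$ counts its decrements in its excursion and $d'$ is its credit after that excursion. After entering, the credit is $d$. After the skip, for which she extends $\pi$ by that excursion, it is $d'$.

If $b_i=0$, she chooses the shares $(0,0)$. Otherwise, if one of $d,d'$ is zero, she gives all of $b_i$ to the other side. If both are positive, she gives $b_i-1$ to the larger side and $1$ to the smaller. This preserves (2), because $\max(d,d')\ge2^{b_i-1}$.

It remains to check how plays end. If a cut has an open promise for $i$, then $\pi$ has followed the $i$-trail from that cut, and this trail completes an excursion of the cut. So no promise is open when $\pi$ reaches $\mathsf{test}$.

For the same reason, when $\pi$ completes an excursion of an active cut, no promise of a later cut is open. If the excursion is fresh, the remaining promises are closed as well. An inherited exit has been declared. For a fresh exit, she chooses as $J$ the set of counters above the threshold of the cut, and this pair has been declared.

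In each case every counter that is tested has credit $0$, so it is $0$ by (2). An infinite play is the contraction of a $\sigma$-consistent play. Hence Éloïse wins. ∎

### 5.3 Proof of Theorem 5.1

Starting from $\mathcal A_0$, apply Lemma 5.2 $n'$ times. For a closed term $s$, let the *class* $[s]$ consist of its type and the profile of $\Lambda(s)$ for the resulting automaton. If $s$ is ground and has no divergent computation, $[s]$ determines whether $\mathcal A$ accepts its value tree.

There are finitely many classes, and $[s]$ is computable by Lemma 4.4. By Lemma 4.3, $[s\,s']$ depends only on $[s]$ and $[s']$. Starting from the symbols of the scheme and closing under application, we can therefore compute all classes and their application table.

We now make the scheme track classes, as in [9, 18]. Replace each terminal, non-terminal and variable $g$ by copies $g_d$, where $d$ ranges over the tuples of classes for a full list of arguments of $g$. Let $\nu$ assign classes to variables. For a term $g\,s_1\cdots s_j$ and a tuple $d$ of classes for its missing arguments, put
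$$(g\,s_1\cdots s_j)^\nu_d=g_{([s_1]_\nu,\dots,[s_j]_\nu,d)}\ \mathbf s_1\cdots\mathbf s_j,$$
where $\mathbf s_i$ lists all the terms $(s_i)^\nu_{d'}$.

A rule $F\,\bar x\to e$ yields one rule for each $F_d$. Its parameters are all copies of the $x_i$, and its right-hand side is the translation of $e$ with $\nu(\bar x)=d$.

Orders do not increase, and the translation commutes with rewriting. A node produced by a closed term $a\,s_1\cdots s_r$ is now labelled $a_{([s_1],\dots,[s_r])}$. This label determines $[a\,s_1\cdots s_r]$, and hence the required mark. ∎

## 6. Reflection and Selection for Polarised Formulas

### 6.1 Decorations

Fix a finite alphabet $\Gamma$ and numbers $k,r$. In this subsection, types are $r$-types of $(\Sigma\times\Gamma)$-labelled trees with $k$ finite sets.

A *requirement* is a pair $(\tau,J)$, with $\tau$ a type and $\emptyset\ne J\subseteq[k]$. It is *met* at $v$ if, for every $N$, the subtree at $v$ has finite sets $Y_1,\dots,Y_k$ of type $\tau$ with $|Y_i|\ge N$ for all $i\in J$.

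A *decoration* of $t$ gives each node $v$ a letter of $\Gamma$, a set $R(v)$ of types, and a set $O(v)$ of requirements. A *decomposition* of $\tau$ at $v$ consists of $k$ membership bits for $v$ and a type $\tau_j\in R(vj)$ for each child, which together compose to $\tau$.

A decoration is *coherent* if the following hold at every node $v$:

- $R(v)$ is exactly the set of types of tuples of finite sets in the subtree at $v$.
- For each $(\tau,J)\in O(v)$ there are a decomposition of $\tau$ and a partition $(J_j)$ of $J$ among the children, such that $(\tau_j,J_j)\in O(vj)$ whenever $J_j\ne\emptyset$.

Coherence is MSO-definable. Its second clause propagates each requirement down the tree in at most $k$ *pieces*. By composition, if all the pieces on some frontier have witnesses of size $N$, then so does the requirement.

A decoration is *sound* if it is coherent and every requirement in $O(v)$ is met at $v$. For any $\Gamma$-labelling, the *full* decoration takes the exact $R(v)$ and all the requirements met at $v$. It is sound: from witnesses of growing sizes, extract a subsequence with a constant decomposition in which each $Y_i$, $i\in J$, grows inside one fixed child.

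**Lemma 6.1.** *For an MSO sentence $\varphi$ about decorated trees, one can construct a linear countdown automaton accepting exactly the trees that have a sound decoration satisfying $\varphi$.*

*Proof.* Take a parity tree automaton for "coherent and $\varphi$" whose state at a node determines the decoration there. Éloïse builds a run of it, starting from an initial state of her choice. The game also has a *mode*, which is either idle (as it is initially) or a requirement. At a node $v$ the players proceed as follows.

1. If the mode is idle, Abelard may pass, which clears the counters, or *call* some $(\tau,J)\in O(v)$. A call sets the counters, clears those outside $J$, and makes $(\tau,J)$ the mode.
2. Éloïse chooses a transition, which must be accepting if $v$ is a leaf. In mode $(\tau,J)$ she also chooses a decomposition of $\tau$, and sends each counter of $J$ to a child or to $\mathsf{test}$.
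3. Abelard chooses a child or $\mathsf{test}$. The counters sent there are carried, and the others are cleared.

Suppose that he chooses child $j$, and let $J_j$ be the set of counters sent there. A counter $i\in J_j$ is decremented if the decomposition puts $v$ in $Y_i$, or gives another child a type in which $Y_i$ is nonempty. The new mode is $(\tau_j,J_j)$, or idle if $J_j=\emptyset$.

Éloïse must satisfy the parity condition of the run and arrive idle infinitely often. To express this with priorities, output at each idle arrival the least priority of the run since the previous one, and output a larger odd priority elsewhere. The automaton is linear.

Suppose that a sound decoration satisfies $\varphi$, and let $m\ge1$ bound the arities. Éloïse follows an accepting run on it. After a call with number $N$, she fixes a witness with $|Y_i|\ge(m+1)^N$ for $i\in J$ and plays its decompositions. She sends a zero counter to $\mathsf{test}$, and any other counter $i$ to a child containing the most elements of $Y_i$.

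A step without a decrement loses no element of $Y_i$. A step with a decrement divides their number by at most $m+1$. So a counter of value $b$ always has at least $(m+1)^b$ elements in the current subtree. The witness is finite, so the mode becomes idle again, and she wins.

Conversely, fix a winning strategy. We choose Abelard's calls in stages, thereby defining a run on larger and larger finite prefixes of $t$. Whatever the calls, the limit is an accepting run, so its decoration is coherent and satisfies $\varphi$. Enumerate all triples consisting of a node $v$, a requirement and a number $N$.

To treat one triple, extend the prefix without calls until it contains $v$ and all its frontier nodes are idle. This takes finitely many steps by König's lemma. If the requirement is in $O(v)$, propagate it to the frontier. At each frontier node holding a piece, call that piece with number $N$.

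After a call of $(\tau,J)$, the nodes at which the resulting mode remains non-idle form a finite tree. Use the chosen membership bits on this tree, and complete them with finite sets of the chosen types in the subtrees hanging from it. The result has type $\tau$.

For $i\in J$, the $i$-trail ends in a successful test, so it decrements $i$ at least $N$ times. Distinct decrements account for distinct elements of $Y_i$. Thus each piece, and hence the requirement, has a witness of size $N$. All triples are treated, so the decoration is sound. ∎

### 6.2 Eliminating Blocks

**Lemma 6.2.** *Let $\beta(\bar F)$ be a block in which no smaller block contains $\mathsf U$. One can compute $\Gamma,k,r$ and an MSO formula $\varphi(\bar F)$ such that $\beta(\bar F)$ holds iff some sound decoration satisfies $\varphi(\bar F)$.*

*Proof.* Write $\beta=\exists\bar X\,\psi$, and treat $\bar X$ as labels. Take an innermost subformula $\mathsf U(Y_1,\dots,Y_k).\chi$, and use types of the quantifier rank of $\chi$ (at least 1). The other free variables of $\chi$, which we call parameters, are finite or first-order.

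The subformula holds iff there are finite sets $\bar Y$ satisfying $\chi$, pairwise incomparable nodes $v_1,\dots,v_p$, and a partition of $[k]$ into nonempty sets $J_1,\dots,J_p$, such that for each $j$:

- no parameter meets $t[v_j]$;
- $(\tau_j,J_j)$ is met at $v_j$, where $\tau_j$ is the type of $t[v_j]$ with $\bar X$ and $\bar Y$.

For sufficiency, replace $\bar Y$ inside each $t[v_j]$ by large sets of the same type. For necessity, take a finite prefix containing the parameters, and a sequence of witnesses of growing sizes. Extract a subsequence in which the types on the frontier are constant and each $Y_i$ grows inside one fixed frontier subtree.

This condition is an MSO formula in which the predicates "$(\tau,J)$ is met at $v$" occur positively. Replace each predicate by a new variable $Z$, added to $\bar X$, with the side condition that the predicate holds at all nodes of $Z$. The block keeps its meaning, because the replaced occurrence of $\mathsf U$ was positive. Repeat until no $\mathsf U$ remains.

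Let $\Gamma$ record all the variables of the enlarged $\bar X$, and take the largest $k$ and $r$ used. By the pigeonhole principle, each predicate is a finite disjunction of statements that a requirement, in this final sense, is met. Replace its side condition by: at every node $v\in Z$, the set $O(v)$ contains one of these requirements. This implies the side condition in every sound decoration, and is equivalent to it in the full decoration. ∎

**Theorem 6.3.** *Given an order-$n$ scheme generating $t$ and a polarised formula $\varphi$, one can construct an order-$n$ scheme generating an annotation $t'$ of $t$, and an MSO formula equivalent on $t'$ to $\varphi$ on $t$. Consequently:*

1. *polarised sentences are decidable on $t$;*
2. *for polarised $\varphi(x)$, one can construct an order-$n$ scheme generating $t$ with the nodes that satisfy $\varphi$ marked;*
3. *for polarised $\varphi(X_1,\dots,X_m)$ satisfiable in $t$, one can construct an order-$n$ scheme generating $t$ annotated with sets that satisfy $\varphi$.*

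*Proof.* We argue by induction on the number of occurrences of $\mathsf U$. Take a minimal block $\beta(\bar F)$ containing $\mathsf U$, and let $\varphi_\beta(\bar F)$ be given by Lemma 6.2. Let $r'$ bound the quantifier rank of "coherent and $\varphi_\beta$".

For each $r'$-type $\vartheta$ of decorated trees, let $S_\vartheta(v)$ say that $t[v]$ has a sound decoration of type $\vartheta$. By Lemma 6.1 and Theorem 5.1, we can annotate $t$ with all these predicates while staying at order $n$.

We claim that $\beta(\bar F)$ holds iff there are a coherent decoration satisfying $\varphi_\beta(\bar F)$ and a finite prefix containing $\bar F$ with the following property. Each node $v$ just outside the prefix satisfies $S_\vartheta(v)$, where $\vartheta$ is the type of the decorated subtree at $v$.

If $\beta(\bar F)$ holds, use a sound decoration satisfying $\varphi_\beta(\bar F)$. Conversely, replace the decoration of each such subtree by a sound one of the same type. Coherence and $\varphi_\beta(\bar F)$ are preserved. The requirements in the prefix are now met, because their pieces in these subtrees are.

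The claimed condition is MSO over the annotation. Substituting it for $\beta$ gives a polarised formula with fewer occurrences of $\mathsf U$. The three consequences follow from Theorem 3.1, after erasing the auxiliary annotations. ∎

## 7. Boundedness Is Undecidable

Consider trees over the binary symbols $\vee$ and $\&$, the unary symbol $\mathsf{inc}$, and the leaves $\mathsf{tt}$ and $\mathsf{ff}$. Éloïse chooses the child at $\vee$, and Abelard chooses it at $\&$. A single counter starts at $0$. It is incremented at $\mathsf{inc}$, and it is reset to $0$ when Abelard takes the right child of $\&$.

Éloïse *$N$-wins* if she can avoid $\mathsf{ff}$ and keep the counter at most $N$. The tree is *bounded* if she $N$-wins for some $N$. This is acceptance by a fixed alternating B-automaton. It is also expressed by the sentence
$$\exists X\,\big(X\text{ is a strategy avoiding }\mathsf{ff}\ \wedge\ \neg\,\mathsf UY.\ Y\text{ is a set of }\mathsf{inc}\text{-nodes on a reset-free path in }X\big),$$
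which fails to be a block only because of its negation.

**Theorem 7.1.** *It is undecidable whether the value tree of an order-2 scheme is bounded.*

The idea is that a recursively defined function can be made to tolerate the counter up to some exact value. We pass that value to it as an argument and capture it in closures, which is where safety fails. Éloïse builds a finite ladder of such values, on which a counter machine can be simulated exactly.

*Proof.* We reduce from the following problem. A deterministic counter machine, with instructions for increment, test-and-decrement and halt, starts with zero counters. Is its run *$m$-bounded* for some $m$, meaning that no counter ever exceeds $m$? This is undecidable: add to a Minsky machine [11] a counter that is incremented at every step.

**The scheme.** The variables $z,a,s,p,f$ have type $o\to o$, and the others have type $o$. Binary terminals are written infix.
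$$\begin{aligned}
I&\to Z\ \mathsf{tt}\\
Z\,y&\to \mathsf{tt}\ \&\ \big(y\ \&\ G\,Z\,Z\,K\,K\,y\big)\\
G\,z\,a\,s\,p\,x&\to (M_{q_0}\,z\,s\,p\ \mathsf{tt}\,x\cdots\mathsf{tt}\,x)\ \vee\ \big(L\,z\,a\,s\,p\,x\,(\mathsf{inc}\,x)\big)\\
L\,z\,a\,s\,p\,x\,y&\to \mathsf{tt}\ \&\ \big(y\ \&\ G\,z\,(L\,z\,a\,s\,p\,x)\,(E\,s\,a\,y)\,(E\,p\,(L\,z\,a\,s\,p\,x)\,x)\,y\big)\\
E\,f\,a\,x\,y&\to (f\,y)\ \vee\ (x\ \&\ a\,y)\\
K\,y&\to\mathsf{ff}
\end{aligned}$$
Here $q_0$ is the initial state of the machine. For each state $q$, the non-terminal $M_q$ has parameters $z,s,p$ and a pair $u_j,v_j$ for each machine counter. Its right-hand side is given below, where brackets show the only parameters that change.

- For "increment $j$ and go to $q'$":
$$(s\,u_j)\ \&\ M_{q'}[u_j:=s\,u_j,\ v_j:=p\,v_j].$$
- For "if $j$ is zero go to $q'$, else decrement it and go to $q''$":
$$\big((z\,u_j)\ \&\ M_{q'}\big)\ \vee\ \big((s\,v_j)\ \&\ M_{q''}[u_j:=p\,u_j,\ v_j:=s\,v_j]\big).$$
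- For "halt": $\mathsf{tt}$.

The scheme has order 2 and no divergent computation.

**A finite semantics.** Fix $N$, and let $D$ be the chain $0<1<\dots<N<\infty$. The *value* of a tree is the least $d\le N$ such that Éloïse can $N$-win with the counter starting at $N-d$, or $\infty$ if there is none. So she $N$-wins iff the value is finite.

On values, $\mathsf{tt}$ is $0$, $\mathsf{ff}$ is $\infty$, and $\vee$ is the minimum. The symbol $\mathsf{inc}$ adds $1$, with $N+1$ read as $\infty$. Finally, $d\ \&\ d'$ is $d$ if $d'$ is finite, and $\infty$ otherwise.

The game is a finitely branching safety game. Hence Éloïse wins it iff she wins all its finite truncations, with $\mathsf{tt}$ at the cut points. It follows that the value of the generated tree is the value of $I$ in the least solution of the rules, taken over the monotone functions on $D$. We identify terms with their values in this solution.

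**Ladders.** For $T\le N$, let $\theta_T(y)$ be $0$ if $y\le T$ and $\infty$ otherwise. A *ladder* of height $m$ is a sequence $T_0<\dots<T_m$ in $\{0,\dots,N\}$. Its *tuple* is $(z,a,s,p,x)$, where $z=\theta_{T_0}$, $a=\theta_{T_m}$, $x=T_m$, and
$$s(y)=\min\{T_j: 1\le j\le m,\ y\le T_{j-1}\},\qquad p(y)=\min\{T_{j-1}:1\le j\le m,\ y\le T_j\},$$
with $\min\emptyset=\infty$.

The tuple of the ladder $(T)$ is $(\theta_T,\theta_T,K,K,T)$. By the rule for $E$, adding a rung $T>T_m$ gives the tuple
$$(z,\ \theta_T,\ E\,s\,a\,T,\ E\,p\,\theta_T\,x,\ T).\tag{3}$$

*Claim.* For the tuple of a ladder of height $m$, the term $M_{q_0}\,z\,s\,p\ \mathsf{tt}\,x\cdots\mathsf{tt}\,x$ is finite iff the run is $m$-bounded.

Define the *level* of $y\le T_m$ as the least $j$ with $y\le T_j$. The function $s$ raises the level by one, except that it returns $\infty$ at level $m$. The function $p$ lowers each positive level by one, and $z$ is finite exactly at level $0$.

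Represent a counter value $c$ by a pair $u,v$ of levels $c$ and $m-c$. The initial pairs represent $0$. The terms $s\,u$, $z\,u$ and $s\,v$ are finite exactly when $c<m$, $c=0$ and $c>0$, respectively. When the relevant term is finite, the updated pair represents the updated value.

So finiteness propagates along the run and excludes an increment at $c=m$. Conversely, if the run is $m$-bounded, an induction shows that every approximant of the least solution is finite on all configurations of the run. The approximants stabilise, which proves the claim.

**If Éloïse $N$-wins, the run is bounded.** The function $Z$ is monotone, takes only the values $0$ and $\infty$, and maps $\infty$ to $\infty$. Since $Z\,0$ is finite, $Z=\theta_{T_0}$ for some $T_0\le N$. The rule for $Z$, applied to $y=T_0$, shows that $G$ is finite on the tuple of the ladder $(T_0)$.

Suppose that $G$ is finite on the tuple of a ladder of height $m$. If the first alternative in its rule is finite, the run is $m$-bounded by the claim.

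Otherwise the function $\alpha=L\,z\,a\,s\,p\,x$ is finite at $\mathsf{inc}\,T_m$. As for $Z$, we get $\alpha=\theta_T$ with $T\le N$, and now $T>T_m$. Apply the rule for $L$ to $y=T$. It shows that $G$ is finite on the tuple (3), which belongs to a ladder of height $m+1$.

Heights are at most $N$, so the first alternative eventually occurs.

**If the run is $m$-bounded, Éloïse $m$-wins.** Take $N=m$. We show by downward induction on $j$ that $G$ is finite on the tuple of the ladder $(0,1,\dots,j)$. For $j=m$, this follows from the claim.

Let $j<m$, and let $(z,a,s,p,x)$ be the tuple for $j$. By (3), the induction hypothesis and monotonicity,
$$\mathsf{tt}\ \&\ \big(y\ \&\ G\,z\,\theta_{j+1}\,(E\,s\,a\,y)\,(E\,p\,\theta_{j+1}\,x)\,y\big)\ \le\ \theta_{j+1}(y)\qquad\text{for all }y\in D.$$
The occurrences of $L$ in its own rule use the same five parameters. Induction on the approximants therefore gives $L\,z\,a\,s\,p\,x\le\theta_{j+1}$. In particular $L\,z\,a\,s\,p\,x\,(\mathsf{inc}\,j)=0$, so $G$ is finite on the tuple for $j$.

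The same argument gives $Z\le\theta_0$. Hence $I=0$. ∎

**Corollary 7.2.**

1. *At order 3, boundedness is undecidable even for games without resets. It is also undecidable whether a nondeterministic order-3 scheme generates, for every $N$, a finite tree with more than $N$ occurrences of a given letter on every branch (the diagonal problem for trees of [2]).*
2. *At order 4, it is undecidable whether the value tree has an infinite branch with boundedly many $\mathsf{inc}$'s between consecutive occurrences of a letter $\mathsf{rst}$.*
3. *There is an order-3 scheme such that no scheme, of any order, generates its value tree with the roots of the bounded subtrees marked.*

*Proof.* (1) In the scheme above, replace the type $o$ by $o\to o$, which raises the order by one. Replace the terminals by non-terminals that pass the counter as an argument $c$, initially $\mathsf{tt}$:
$$\mathsf{tt}'\,c\to\mathsf{tt},\qquad \mathsf{ff}'\,c\to\mathsf{ff},\qquad (f\vee'g)\,c\to f\,c\vee g\,c,$$
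$$(f\,\&'\,g)\,c\to f\,c\wedge g\,\mathsf{tt},\qquad \mathsf{inc}'f\,c\to(\mathsf{inc}\,c)\wedge f\,(\mathsf{inc}\,c).$$
Here $\wedge$ is a choice of Abelard without reset. At each old increment he may stop and collect as many $\mathsf{inc}$'s as the old counter holds, and no other $\mathsf{inc}$ is ever seen. So Éloïse $N$-wins the new game iff she $N$-wins the old one.

For the diagonal problem, read $\wedge$ as nondeterministic choice and let $\mathsf{ff}$ generate any finite chain of $\mathsf{inc}$'s. The finite trees generated are then strategies of Abelard. By determinacy and König's lemma, one of them has more than $N$ increments on every branch iff Éloïse does not $N$-win.

(2) Let $t_j$ be the finite tree given by the $j$-th approximant of the rules, starting from constant functions $\mathsf{tt}$. An order-3 scheme generates $t_0\,\&\,(t_1\,\&\,(t_2\,\&\cdots))$. Its main non-terminal takes the current approximants of all non-terminals as parameters, outputs that of $I$, and calls itself on the next approximants. This tree is bounded iff the original one is.

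Again replace $o$ by $o\to o$, now with
$$\mathsf{tt}'\,c\to c,\qquad \mathsf{ff}'\,c\to\mathsf{ff},\qquad (f\vee'g)\,c\to f\,c\vee g\,c,$$
$$(f\,\&'\,g)\,c\to f\,(\mathsf{rst}\,(g\,c)),\qquad \mathsf{inc}'f\,c\to\mathsf{inc}\,(f\,c).$$
The infinite branches of the resulting order-4 tree are the preorder listings of Éloïse's strategies that avoid $\mathsf{ff}$. The numbers of $\mathsf{inc}$'s in the segments delimited by $\mathsf{rst}$ are the peak values of the counter.

(3) Take a machine for which the set of inputs with a bounded run is not recursive. Give $Z$, $G$ and $L$ an extra parameter $w:(o\to o)\to o\to o$, holding the input as a Church numeral. Initialise the first machine counter with the pair $w\,s\,\mathsf{tt}$, $w\,p\,x$, and guard the call of $M_{q_0}$ by $w\,s\,\mathsf{tt}$. The proof of Theorem 7.1 is otherwise unchanged.

One order-3 scheme lists the games for all inputs along a branch. If a scheme generated this tree with its bounded subtrees marked, Theorem 3.1(1) would decide the non-recursive set. ∎

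The diagonal problem for trees is expressible in weak cost MSO [2], so model-checking that logic is undecidable at order 3 as well.

**Remark 7.3 (The hypotheses of Theorem 6.3).** Theorem 7.1 shows that the positivity condition in Definition 2.1 is needed. Negating its sentence shows that the variables of a block cannot be quantified universally. Blocks cannot be allowed free infinite variables either, since $\forall X\,\psi(X)$ can be written $\forall X'\,\exists X\,(X=X'\wedge\psi(X))$.

In Theorem 6.3(3), as in [14], the selected infinite variables do not occur under $\mathsf U$. This is necessary if the order is to be preserved. On the infinite unary path, which has order 0, no infinite set with unbounded gaps is regular.

**Remark 7.4 (What we leave open).** We do not know whether the variables of a block always admit a selector generated by a scheme of higher order. We also do not know whether orders 3 and 4 in Corollary 7.2 can be lowered. The logics of [1] and [14] are proper syntactic fragments of ours, and we do not prove a separation in expressive power.
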